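\documentclass{article}
\usepackage{amsmath,amsthm}
\usepackage{times}

\DeclareMathOperator{\KS}{C}
\newcommand{\zo}{\{0,1\}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Muchnik's Conditional Complexity Theorem\\ from One Union Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Muchnik's theorem, among the nearly shortest descriptions of a
string $a$ given a string $b$ there is one that can be computed from
$a$ with logarithmic advice. The known proofs construct an expander or
an extractor and then turn it into a code by a separate combinatorial
argument. We give a proof without this detour. The description is a
hash value of $a$, the decoder outputs the first candidate that has
this hash value, and one union bound over lists of candidates provides
the hash functions. The same method handles several conditions.
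\end{abstract}

\section{Muchnik's Theorem}

We write $\KS(x)$ for the plain Kolmogorov complexity of a binary
string $x$, and $\KS(x\mid y)$ for its complexity given $y$;
see~\cite{suv}. Logarithms are binary, and $n\ge2$ throughout. Our
subject is the following result of An.~Muchnik~\cite{muchnik}, in the
form studied by Musatov, Romashchenko and Shen~\cite[Theorem~1]{mrs}.

\begin{theorem}\label{main}
Whenever $\KS(a)<n$ and $\KS(a\mid b)<k$, some string $p$ satisfies
\begin{itemize}
\item $\KS(a\mid p,b)=O(\log n)$;
\item $\KS(p)\le k+O(\log n)$;
\item $\KS(p\mid a)=O(\log n)$.
\end{itemize}
\end{theorem}

The constants are independent of $a,b,n,k$. Nothing is assumed about
the length of $a$, or about the length or complexity of $b$.

As in the Slepian--Wolf theorem~\cite{sw}, one may think of a sender
who holds $a$ and a receiver who holds $b$. The receiver can enumerate
fewer than $2^k$ candidates for $a$. The sender has to point to the
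right one without seeing the others. If they share random bits, this
is easy: the sender transmits a random hash value of $a$, and the
receiver takes the first candidate with that value. Theorem~\ref{main},
however, allows only $O(\log n)$ bits to describe the hash function.
Newman's method~\cite{newman} of fixing a small sample of hash functions
does not apply directly. The sample must suit the true lists of
candidates, and these are not computable (see the discussion
in~\cite[Sect.~1.1]{bauwens}).

The earlier proofs known to us get around this in three steps.
\begin{enumerate}
\item Obtain a bipartite graph that is an expander or an extractor.
\item Design a decoder for this graph, and deduce from the property in
step~1 that it fails on few candidates.
\item Dispose of these exceptions, either by showing that they are too
simple to include $a$ or by passing them to further graphs.
\end{enumerate}
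In Muchnik's proof (see also~\cite[Chapter~12]{suv}), step~2 counts the
overloaded hash values, and then the candidates all of whose hash
values are overloaded. The extractor proof in~\cite{mrs} does likewise,
following Buhrman, Fortnow and Laplante~\cite{bfl}. The other proof
in~\cite{mrs} uses greedy on-line matching. Both methods were later
developed for efficient compression: matchings
in~\cite{bmvz,teutsch,zimand}, extractors and related graphs
in~\cite{bauwens,bz}. The shortest proof of Theorem~\ref{main} that we
can assemble from these papers takes the random expander
of~\cite[Lemma~3.5]{bmvz}, applies the greedy matching
lemma~\cite[Lemma~5]{zimand}, and shows as in~\cite{zimand} that $a$ is
not rejected.

Our observation is that the naive decoder, which takes the first
candidate with the given hash value, already works, and that its
failures can be bounded directly for \emph{all} lists at once. Step~2
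then disappears, along with the graph property that it needed. What
remains is a union bound no longer than the one in step~1, followed by
Muchnik's argument for step~3.

The use of a random object that is then found by exhaustive search is
also Muchnik's. Revealing random choices one by one and counting
repetitions is a standard device, familiar from existence proofs for
expanders~\cite[Sect.~4.1]{vadhan}. We claim only the shortcut obtained
by applying this device to the decoder itself.

Section~\ref{hidden} contains the whole proof. It uses nothing about
complexity beyond the definition and the existence of an optimal
description method. Section~\ref{several} extends the argument to
several conditions. The resource-bounded variants in~\cite{mrs} are not
treated here.

\section{Muchnik's Theorem and Hidden Strings}\label{hidden}

We state a lemma about hash functions, derive Theorem~\ref{main} from
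it, and then prove the lemma.

\subsection{Hidden Strings}

Fix positive integers $n$, $k$ and $D$. A \emph{table} consists of $D$
functions
\[
  h_1,\dots,h_D\colon\zo^n\to\zo^{k+1};
\]
the values $h_1(x),\dots,h_D(x)$ form the \emph{row} of $x$. A
\emph{list} is a finite sequence of distinct $n$-bit strings.

\begin{definition}
A term $x$ of a list is \emph{hidden} if for every $i$ there is an
earlier term $y$ with $h_i(y)=h_i(x)$.
\end{definition}

So if $x$ is not hidden, then for some $i$ it is the first term on
which $h_i$ takes the value $h_i(x)$.

\begin{lemma}\label{table}
For all $n,k,D$ there is a table for which every list of fewer than
$2^k$ strings has fewer than $(n+1)2^k/D$ hidden terms.
\end{lemma}

We call such a table \emph{good}.

\subsection{Proof of Muchnik's Theorem}\label{deduction}

We start with the usual normalization. Increasing $n$ if necessary, we
assume that it exceeds a suitable absolute constant. Replace $a$ by its
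ordinal number, written with $n$ bits, in the enumeration of all strings
of complexity less than $n$. Given $n$, the string and its number can be
computed from each other, so the complexities in the theorem change by
$O(\log n)$. It is therefore enough to treat the case $|a|=n$ and
$k=\KS(a\mid b)+1$. In particular, $k\le n+O(1)$.

Put $D=(n+1)n^5$ and take the lexicographically first good table.
There are finitely many tables and lists, so it can be computed from
$n$ and $k$. Run all programs of length less than $k$ on input $b$ in
parallel, and let $L$ be the list of their distinct $n$-bit outputs in
order of appearance. This list contains $a$ and has fewer than $2^k$
terms.

\emph{The string $a$ is not hidden in $L$.} Whether a term is hidden is
known as soon as it appears, so the hidden terms can be enumerated
given $b$, $n$ and $k$. There are fewer than $2^k/n^5$ of them. If $a$
were one of them, we could describe it, given $b$, by self-delimiting
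codes of $n$ and $k$ (at most $2\log n+O(1)$ bits each) followed by its
ordinal number among the hidden terms. This would give
\[
  k-1=\KS(a\mid b)\le 4\log n+(k-5\log n)+O(1),
\]
which is false for large $n$.

Hence for some $i$ the string $a$ is the first term of $L$ on which
$h_i$ takes the value
\[
  p=h_i(a).
\]
This $p$ has length $k+1$, so $\KS(p)\le k+O(1)$. The triple $(n,k,i)$
takes $O(\log n)$ bits. Knowing it, we obtain $p$ from $a$ by applying
$h_i$, and we obtain $a$ from $p$ and $b$ by generating $L$ until a term
$x$ with $h_i(x)=p$ appears.\qed

\subsection{Good Tables Exist}

We now prove Lemma~\ref{table}. Let $\ell=(n+1)2^k$, and choose all the
values $h_i(x)$ uniformly and independently.

Fix a list of fewer than $2^k$ strings, and mark at least $\ell/D$ of
its terms. Reveal the rows in the order of the list. Whatever the
earlier rows are, they contain less than half of the $2^{k+1}$ possible
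values of each $h_i$, so the next term is hidden with conditional
probability at most $2^{-D}$. Thus the probability that all marked terms
are hidden is at most $(2^{-D})^{\ell/D}=2^{-\ell}$.

A marked list can be written with $n+1$ bits per term, that is, as a
binary string of length less than $\ell$. So there are fewer than
$2^\ell$ marked lists, and with positive probability none of them has
all its marked terms hidden. In that case the table is good.\qed

\medskip
This completes the proof of Theorem~\ref{main}.

\medskip
\textbf{Remarks}.
1.~We do not ask the table to serve every term of every list. A single
failure has probability at most $2^{-D}$, and this bound is far too weak
to be summed over all lists. But the bounds for different terms
multiply. A list costs $n+1$ bits per term and each hidden term returns
$D$ bits, which explains the fraction $(n+1)/D$ in the lemma.

2.~The lemma also gives the on-line matching statement (OM)
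of~\cite{mrs}, by the layering used there. Let $D=2(n+1)$ and take a
good table for each $j=k,k-1,\dots,1$ in place of $k$. If table $j$
receives fewer than $2^j$ strings, then fewer than $2^{j-1}$ of them are
hidden. Pass these to table $j-1$ as they arrive; nothing is left after
table~$1$. A string $x$ that is not hidden at table $j$ is matched to
$(j,i,h_i(x))$, where $h_i$ is a function of that table whose value on
$x$ is new. No triple is used twice. This serves any $2^k-1$ requests
on-line, with left degree $2k(n+1)$ and $O(n2^k)$ right vertices.

\section{Several Conditions and Prefixes of Hash Values}\label{several}

Muchnik~\cite{muchnik} also showed that the descriptions of $a$ for two
conditions can be chosen as prefixes of one string. The proof
in~\cite[Sect.~3.3]{mrs}, where the extension to polynomially many
conditions is noted, constructs prefix extractors by means of the
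Chernoff--Hoeffding bound. Our argument gives this result too.

\begin{theorem}\label{many}
Suppose that $\KS(a)<n$ and $\KS(a\mid b_j)<k_j\le n$ for
$j=1,\dots,s$. Then there is a string $p$ whose prefixes $p_j$ of length
$k_j$ satisfy, for all $j$,
\begin{itemize}
\item $\KS(a\mid p_j,b_j)=O(\log(ns))$;
\item $\KS(p_j\mid a)=O(\log(ns))$.
\end{itemize}
\end{theorem}

Now one index $i$ must work for $s$ lists, so we count single entries of
the table instead of whole rows. Let $D=2^d$, and consider functions
$h_1,\dots,h_D\colon\zo^n\to\zo^{2n+d}$. For a term $x$ of a list, call
the pair $(x,i)$ an \emph{$m$-repeat} if $h_i(x)$ and $h_i(y)$ have the
same first $m+d$ bits for some earlier term $y$.

\begin{lemma}\label{prefix}
For all $n$ and $d$ the functions $h_i$ can be chosen so that, for each
$m=1,\dots,2n$, every list of fewer than $2^m$ strings has fewer than
$(n+3)2^m$ pairs that are $m$-repeats.
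\end{lemma}

\begin{proof}
Choose all values uniformly and independently. Fix $m$ and a list of
fewer than $2^m$ strings, and let $R$ be the number of $m$-repeats.
Reveal the entries one at a time, taking the rows in the order of the
list. Each entry gives an $m$-repeat with conditional probability at
most $2^m/2^{m+d}=1/D$. Therefore
\[
  \mathbf{E}\,2^R\le(1+1/D)^{D2^m}<4^{2^m}.
\]
By Markov's inequality, $R\ge(n+3)2^m$ with probability less than
$2^{-(n+1)2^m}$. For each $m$ there are fewer than $2^{n2^m}$ lists, so
the total probability of failure is less than
$\sum_{m\ge1}2^{-2^m}<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{many}]
As in Sect.~\ref{deduction}, assume that $n$ is large and replace $a$ by
an $n$-bit string. After this replacement put $m_j=\KS(a\mid b_j)+1$;
then $m_j\le k_j+O(\log n)$ and $m_j\le2n$. Let $D=2^d$ be the least
power of two that is at least $(n+3)n^5s^3$. Take the first family of
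functions that satisfies Lemma~\ref{prefix}; it can be computed from $n$
and $s$. Let $L_j$ be the list of $n$-bit strings $x$ with
$\KS(x\mid b_j)<m_j$, in order of appearance.

Call a term $x$ of $L_j$ \emph{exceptional} if $(x,i)$ is an
$m_j$-repeat for at least $D/s$ indices $i$. The number of exceptional
terms is less than
\[
  (n+3)2^{m_j}s/D\le 2^{m_j}/(n^5s^2).
\]
They can be enumerated given $b_j$ and the numbers $n,m_j,s$, whose
self-delimiting codes take at most $4\log n+2\log s+O(1)$ bits. So each
exceptional term has complexity at most $m_j-\log n+O(1)<m_j-1$ given
$b_j$, and $a$ is not exceptional.

Thus each of the $s$ lists rules out fewer than $D/s$ indices, and there
is an $i$ such that $(a,i)$ is not an $m_j$-repeat in $L_j$ for any $j$.
Let $p=h_i(a)$. The prefix $p_j$ can be computed from $a$ and the
numbers $n,s,i,k_j$, which take $O(\log(ns))$ bits. Conversely, $a$ is
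the first term $x$ of $L_j$ for which $h_i(x)$ and $p$ agree in the
first $m_j+d$ bits. To find it from $p_j$ and $b_j$ we need the numbers
$n,s,i,m_j$ and the next $\max(0,m_j+d-k_j)$ bits of $p$ after $p_j$.
This is again $O(\log(ns))$ bits.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bauwens}
B.~Bauwens, Optimal probabilistic polynomial time compression and the
Slepian--Wolf theorem: tighter version and simple proofs,
arXiv:1802.00750, 2018.

\bibitem{bmvz}
B.~Bauwens, A.~Makhlin, N.~Vereshchagin, M.~Zimand, Short lists with
short programs in short time, arXiv:1301.1547, 2013.

\bibitem{bz}
B.~Bauwens, M.~Zimand, Universal almost optimal compression and
Slepian--Wolf coding in probabilistic polynomial time,
arXiv:1911.04268, 2019.

\bibitem{bfl}
H.~Buhrman, L.~Fortnow, S.~Laplante, Resource-bounded Kolmogorov
complexity revisited, \emph{SIAM Journal on Computing}, 31(3):887--905,
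2002.

\bibitem{muchnik}
An.~Muchnik, Conditional complexity and codes, \emph{Theoretical
Computer Science}, 271(1--2):97--109, 2002.

\bibitem{mrs}
D.~Musatov, A.~Romashchenko, A.~Shen, Variations on Muchnik's
conditional complexity theorem, \emph{Theory of Computing Systems},
49(2):227--245, 2011; arXiv:0904.3116.

\bibitem{newman}
I.~Newman, Private vs.\ common random bits in communication complexity,
\emph{Information Processing Letters}, 39(2):67--71, 1991.

\bibitem{suv}
A.~Shen, V.~A.~Uspensky, N.~Vereshchagin, \emph{Kolmogorov Complexity
and Algorithmic Randomness}, American Mathematical Society, 2017.

\bibitem{sw}
D.~Slepian, J.~K.~Wolf, Noiseless coding of correlated information
sources, \emph{IEEE Transactions on Information Theory},
19(4):471--480, 1973.

\bibitem{teutsch}
J.~Teutsch, Short lists for shortest descriptions in short time,
arXiv:1212.6104, 2012.

\bibitem{vadhan}
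S.~Vadhan, Pseudorandomness, \emph{Foundations and Trends in
Theoretical Computer Science}, 7(1--3):1--336, 2012.

\bibitem{zimand}
M.~Zimand, Short lists with short programs in short time -- a short
proof, arXiv:1302.1109, 2013.

\end{thebibliography}

\end{document}
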